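\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Cas}{\operatorname{Cas}}

\begin{document}

\title{Rigid Regions and Product Formulas for Domino Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai proved that the generating function of the domino tilings of a double Aztec rectangle, with respect to the two statistics of the Aztec diamond theorem, is a product. We extend this to every simply connected region satisfying one numerical condition, which we call rigidity. The generating function of a rigid region factors completely into binomials and cyclotomic polynomials. We find the factors in closed form for all rigid regions with no gap of width one. These include an Aztec rectangle with any number of Aztec rectangles of equal height attached along one side, and Ciucu's cruciform regions.
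\end{abstract}

\maketitle

\section{Introduction}

A \emph{plane partition} can be viewed as a stack of unit cubes pushed into a corner. The stacks that fit in an $a\times b\times c$ box correspond to the lozenge tilings of a hexagon. Throughout the paper we put
\[
Q=q^2,\qquad \Hf(n)=\prod_{0\le i<j<n}(1-Q^{j-i}).
\]
By MacMahon's theorem \cite{Mac}, the volume generating function of these stacks, in the variable $Q$, is
\[
\PP(a,b,c)=\frac{\Hf(a)\Hf(b)\Hf(c)\Hf(a+b+c)}{\Hf(a+b)\Hf(b+c)\Hf(c+a)}.
\]

A \emph{domino tiling} $T$ of a simply connected region $R$ on the square lattice has two natural statistics. One is $v(T)$, half the number of vertical dominoes. The other is the \emph{rank} $r(T)$, the number of elementary moves that separate $T$ from the minimal tiling (see Section 2). We study
\[
Z_R(t,q)=\sum_T t^{v(T)}q^{r(T)}.
\]
Elkies, Kuperberg, Larsen and Propp \cite{EKLP} showed that for the Aztec diamond of order $n$ this sum equals
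\[
A_n(t)=\prod_{k=0}^{n-1}(1+tq^{2k+1})^{n-k}.
\]
Lai found a family in which both products appear. We write $f\doteq g$ if $f/g$ is a nonzero rational constant times a monomial in $t^{\pm1/2}$ and $q^{\pm1}$.

\begin{thm}[Lai \cite{Lai}]\label{laithm}
Let $R$ be the double Aztec rectangle obtained by gluing the Aztec rectangles $\mathcal{AR}_{m_1,n_1}$ and $\mathcal{AR}_{m_2,n_2}$ with offset $k$, where $n_1-m_1=n_2-m_2\ge0$ and $0\le k\le\min(m_2,n_2-1)$. Then
\[
Z_R\doteq A_{m_1}(t^{-1})\,A_{m_2}(t)\,\PP(n_1-m_1,\,m_2-k+1,\,m_1+k).
\]
\end{thm}

A few related families are known. Lai \cite{Holes} computed $Z_R$ for an Aztec rectangle with dents along one side. Ciucu \cite{Ciucu} counted the tilings of \emph{cruciform regions}, which are stacks of three Aztec rectangles with the outer two aligned. Lai and Nguyen \cite{LN} recently gave a weighted version of Ciucu's formula, under a relation among the weights that makes $t$ a fixed power of $q$. Each of these results treats one family of regions. For lozenge tilings, Lai has asked for a characterization of the regions that have such formulas \cite[Problem 2]{Problems}.

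In this paper we give a sufficient condition that can be tested on any simply connected region of the square lattice. We attach to $R$ four partitions of an integer $d$, and we show that the squares of their parts add up to at most $2d^2+2$. When equality holds, $Z_R$ is a product (Theorem \ref{main}). If moreover $R$ has no gap of width one, we find the product explicitly (Theorem \ref{explicit}). Theorem \ref{laithm} is a case with $d=2$. The cruciform regions, now with $t$ and $q$ independent, are a case with $d=3$, and there are new families for all larger $d$. We do not obtain closed forms for every rigid region with such a gap, and the condition is not necessary (see Remark \ref{limits}).

Several ideas in the proof come from elsewhere. Our numerical condition has the form of Katz's criterion for a rigid local system \cite{Katz}. The passage from a Kasteleyn matrix to polynomials in one variable is close to Kenyon's discrete exponentials \cite{Kenyon} and to Okounkov's study of lozenge tilings of polygons \cite{Okounkov}. Lemma \ref{scalar} is modelled on the coherent--constructible correspondence \cite{FLTZ}. Section 5 combines a standard argument on quiver representations (compare \cite{CB}) with the Wronskian method of Eisenbud and Harris \cite{EH}, in a discrete form like that of \cite{MTV}.

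\section{Rank, defect, and the statement of the main results}

Place the centers of the unit squares at the integer points $(i,j)$, and use the coordinates $(x,y)=(i+j,i-j)$. A point $(x,y)\in\Z^2$ is then a \emph{black square} if $x$ and $y$ are even, a \emph{white square} if both are odd, and a \emph{vertex} of the lattice otherwise. The squares of a horizontal domino differ by $\pm(1,1)$, and those of a vertical domino by $\pm(1,-1)$. We call the lines $y=\mathrm{const}$ \emph{rows} and the lines $x=\mathrm{const}$ \emph{columns}.

A \emph{region} is a finite nonempty set of squares with connected dual graph. It is \emph{simply connected} if each bounded face of that graph is a $4$-cycle. A square with only one neighbor forces a domino, and deleting forced dominoes leaves a union of simply connected regions. So we lose nothing by the following standing assumption.

\begin{quote}
The region $R$ is simply connected, it has a tiling, and each of its squares has at least two neighbors in $R$.
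\end{quote}

An \emph{elementary move} rotates a $2\times2$ block of two parallel dominoes about its central vertex $(x,y)$. We call the move \emph{raising} if it turns horizontal dominoes into vertical ones and $x$ is odd, or does the opposite and $x$ is even. By the theory of height functions \cite{Thurston,STCR}, there is a unique \emph{minimal tiling} $T_0$ from which every tiling $T$ can be reached by raising moves. The number of moves used depends only on $T$, and it is the rank $r(T)$. In particular $Z_R(t,0)=t^{v(T_0)}$, which fixes the normalization in any formula for $Z_R$.

The symmetries of the lattice are generated by the maps sending $(x,y)$ to $(y,x)$, to $(x+1,y+1)$, and to $(x,-y)$. Up to a monomial, the first two change $Z_R(t,q)$ into $Z_R(t,q^{-1})$, and the third changes it into $Z_R(t^{-1},q^{-1})$.

A \emph{joint} of $R$ is an endpoint of a side shared by two squares of $R$. Let $e_y$ be the number of joints minus the number of squares of $R$ in row $y$, and define $e'_x$ in the same way for column $x$. Put
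\[
d=\sum_y e_y,\qquad \mu_y=e_y+e_{y+1},\qquad \mu'_x=e'_x+e'_{x+1}.
\]
The four lists $(\mu_y)_{y\text{ odd}}$, $(\mu_y)_{y\text{ even}}$, $(\mu'_x)_{x\text{ odd}}$, $(\mu'_x)_{x\text{ even}}$ have nonnegative entries, by Lemma \ref{flags}, and each has sum $d$. These four partitions of $d$ form the \emph{type} of $R$. The \emph{defect} of $R$ is
\[
\delta(R)=d^2+1-\frac12\sum_y\mu_y^2-\frac12\sum_x(\mu'_x)^2,
\]
and we call $R$ \emph{rigid} if $\delta(R)=0$.

For example, the Aztec rectangle $\mathcal{AR}_{m,n}$ is the set of squares in a box $[a,a+2n]\times[c,c+2m]$ with $a+c$ odd. Its joints are all the vertices in the box. It contributes $1$ to each of $\mu_{c-1}$, $\mu_{c+2m}$, $\mu'_{a-1}$, $\mu'_{a+2n}$, one for each side. Gluing rectangles along their sides creates no new joints. So for a region glued from $d$ rectangles, $\mu_y$ counts the sides lying between rows $y$ and $y+1$. A double Aztec rectangle has type $(2),(1,1),(1,1),(1,1)$, and a cruciform region has type $(2,1),(2,1),(2,1),(2,1)$. Both are rigid.

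\begin{thm}\label{main}
We always have $\delta(R)\ge0$. Suppose that $R$ is rigid and meets at most $w$ rows and at most $w$ columns. Then
\[
Z_R=t^{v(T_0)}\prod_{k\ge0}(1+tq^{2k+1})^{a_k}(1+t^{-1}q^{2k+1})^{b_k}\prod_{k=1}^{w+1}(1-q^{2k})^{c_k},
\]
where the $a_k$ and $b_k$ are nonnegative integers, almost all zero, and the $c_k$ are integers. In particular, no prime larger than $w+1$ divides the number of tilings of $R$.
\end{thm}

A \emph{narrow gap} of $R$ is a domino disjoint from $R$ such that the four squares along its long sides belong to $R$. To state the explicit formulas, put
\[
\rho_j=\sum_{y\text{ odd},\ y<j}\mu_y\quad(j\text{ even}),\qquad
\rho_j=\sum_{y\text{ even},\ y>j}\mu_y\quad(j\text{ odd}),
\]
and define the finite product
\[
B_R=\prod_{j'<j}(1+tq^{j-j'})^{\max(0,\,d-\rho_j-\rho_{j'})}\prod_{j'>j}(1+t^{-1}q^{j'-j})^{\max(0,\,\rho_j+\rho_{j'}-d)},
\]
where $j$ is even and $j'$ is odd.

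\begin{thm}\label{explicit}
\textup{(a)} Suppose that $R$ is rigid and has no narrow gap. If $d=1$, then $Z_R\doteq B_R$. If $d\ge2$, then after a symmetry of the lattice $R$ satisfies the hypothesis of \textup{(b)} or of \textup{(c)}.

\textup{(b)} Suppose that $d\ge2$, $\mu_{y_0}=d$, $\mu_{y_1}=d-1$ and $\mu_{y_2}=1$, where $y_0$ is odd and $y_1<y_2$ are even. Let $E$ be the set of integers $k$ such that
\[
\sum_{x\text{ even},\ x\le 2k}\mu'_x\;-\sum_{x\text{ odd},\ x\le 2k+y_1-y_0}\mu'_x=1.
\]
Then
\[
Z_R\doteq \frac{B_R}{\Hf(|E|)}\prod_{k<k'\text{ in }E}(1-Q^{k'-k}).
\]

\textup{(c)} Suppose that all four partitions equal $(2,1)$. Let the parts $2$ and $1$, in this order, have the indices $y_0,y_1$ (odd), $y_2,y_3$ (even), $x_0,x_1$ (odd) and $x_2,x_3$ (even). Put
\[
g_1=\frac{y_0-y_1}2,\quad g_2=\frac{y_3-y_2}2,\quad g_3=\frac{x_3-x_2}2,\quad g_4=\frac{x_0-x_1}2,
\]
and suppose that $g_1,g_2,g_3>0$. Let $N=(g_1+g_2+g_3+g_4)/3$, $p_i=|N-g_i|$ and $c=(y_0+y_1-y_2-y_3)/2$. Then
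\[
Z_R\doteq B_R\prod_{a=1}^{p_1}\prod_{b=1}^{p_2}\bigl(1+tq^{c+2a+2b-p_1-p_2-2}\bigr)\cdot\Hf(N)^2\prod_{i=1}^4\frac{\Hf(p_i)}{\Hf(|g_i|)}.
\]
\end{thm}

Part (c) gives the two-variable generating function of the cruciform regions. Part (b) covers the Aztec rectangles with dents of \cite{Holes}, and also the following family.

An \emph{Aztec comb} consists of a base $\mathcal{AR}_{m_0,n_0}$ and $s\ge1$ teeth $\mathcal{AR}_{m,n_1},\dots,\mathcal{AR}_{m,n_s}$, where $m_0\ge1$ and $n_i\ge m\ge1$ for $1\le i\le s$. The base occupies the box $[1,2n_0+1]\times[2m+2,2m+2m_0+2]$, and the $i$-th tooth occupies $[2k_i,2k_i+2n_i]\times[1,2m+1]$. We require that $k_{i+1}>k_i+n_i$, so that the teeth are separate, and that $1-n_i\le k_i\le n_0$, so that each tooth is attached to the base.

\begin{cor}\label{comb}
Let $R$ be an Aztec comb with $n_0-m_0=\sum_{i=1}^s(n_i-m)$, $k_1\ge-m$ and $k_s+n_s\le n_0+m+1$. Let $E$ be the set of integers in $[0,n_0+m]$ that lie in none of the intervals $[k_i+m,k_i+n_i)$. Then
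\[
Z_R=t^{v(T_0)}\,\frac{A_m(t)^s\,A_{m_0}(t^{-1})}{\Hf(m+m_0+1)}\prod_{k<k'\text{ in }E}(1-Q^{k'-k}).
\]
\end{cor}

For $s=1$ the set $E$ consists of two runs, of lengths $m+k_1$ and $m_0-k_1+1$, separated by $n_1-m$ missing integers. The product over $E$ divided by $\Hf(m+m_0+1)$ is then $\PP(n_1-m,m_0-k_1+1,m+k_1)$. This is Theorem \ref{laithm}, up to a symmetry of the lattice.

\begin{rmk}\label{limits}
(i) Theorem \ref{main} reaches further than Theorem \ref{explicit}. Glue two Aztec rectangles so that one overhangs the other at both ends. Among the squares of the longer one that touch the shorter one, delete a run at each end, leaving at least one square between the runs. The result has narrow gaps and type $(4),(2,1,1),(2,1,1),(2,1,1)$. So it is rigid, and Theorem \ref{main} applies whenever it has a tiling.

(ii) The hypothesis $\delta=0$ cannot be relaxed to $\delta\le1$. The ordinary $2\times3$ rectangle has $\delta=1$, and its generating function is $t^{1/2}(1+tq+q^2)$.

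(iii) Rigidity is not necessary. A stack of three Aztec diamonds of different orders has $\delta>0$. No tiling has a domino joining two of the diamonds, so $Z_R$ is a product.
\end{rmk}

In Section 3 we attach to $R$ a vector space with four flags. In Section 4 we express $Z_R$ as the determinant of an interpolation problem built from these flags. Section 5 proves Theorem \ref{main}, and Section 6 proves Theorem \ref{explicit} and Corollary \ref{comb}.

\section{Four flags attached to a region}

Let $X\subset\Z^2$ be the set of squares and joints of $R$. After a translation by a vector in $(2\Z)^2$, we may assume that $X\subset[1,L]^2$, where $L=2h-1\le w+2$.

For $\sigma\in\Z^2$, let $|\sigma|$ be the number of its odd coordinates. Write $\sigma\to\tau$ if $\tau$ is obtained from $\sigma=(x,y)$ by changing an even coordinate by $\varepsilon=\pm1$. This step has sign $\varepsilon$ if it changes $x$, and $(-1)^x\varepsilon$ if it changes $y$. These are the signs of the usual cubical coboundary.

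For $S\subset\Z^2$, let $C(S)$ be the rational vector space with basis $X\cap S$, graded by $|\sigma|$. Let $\partial\sigma$ be the signed sum of all $\tau\in X\cap S$ with $\sigma\to\tau$. If $\sigma\to\tau\to\omega$ and $\sigma,\omega\in X$, then $\tau$ is a joint. Hence $\partial^2=0$ on $C(\Z^2)$.

By a \emph{half-plane} we mean one of the sets $x>a$, $x<a$, $y>a$, $y<a$, with $a$ even. We call $S$ \emph{basic} if it is $\Z^2$, a half-plane, or the union or intersection of two perpendicular half-planes. For basic $S$, the space $C(S)$ is a subcomplex of $C(\Z^2)$ with quotient $C(S^c)$. We put $V(S)=H^1(C(S))$ and $V=V(\Z^2)$.

\begin{lem}\label{flags}
If $S$ is basic, then $C(S)$ and $C(S^c)$ have cohomology only in degree $1$. Consequently $V(S)$ is a subspace of $V$, with quotient $H^1(C(S^c))$, and its dimension is the number of joints minus the number of squares of $R$ in $S$. For perpendicular half-planes $S$ and $S'$ we have $V(S\cap S')=V(S)\cap V(S')$.
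\end{lem}

\begin{proof}
Let $Y$ be $S$ or $S^c$. There are perpendicular unit vectors $u_1,u_2$ with $Y+u_i\subset Y$. For each square $\sigma$ of $R$, at least one of $\sigma+u_1$ and $\sigma+u_2$ is a joint. Otherwise the only possible neighbor of $\sigma$ would be $\sigma-u_1-u_2$.

Given a nonzero combination of black squares in $Y$, choose $\sigma$ in its support as far as possible in the direction $u_1+u_2$. A joint $\sigma+u_i$ lies in $Y$ and touches no other square of the support, so it occurs in the coboundary. Hence $H^0(C(Y))=0$. The same argument, applied to white squares and the transpose of $\partial$, gives $H^2(C(Y))=0$.

The remaining claims follow from the long exact sequence, the Euler characteristic, and the Mayer--Vietoris sequence of $S$ and $S'$.
\end{proof}

Thus $\dim V=d$, and the four kinds of half-planes give four flags in $V$. For even $a$ we have
\[
\dim V(y<a+2)/V(y<a)=\mu_a,\qquad \dim V(y>a)/V(y>a+2)=\mu_{a+1},
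\]
and similarly for $x$. So the jumps of the four flags are the four lists in the type of $R$.

\begin{lem}\label{scalar}
The space $V$ is nonzero, and every endomorphism of $V\otimes\mathbb C$ that preserves the four flags is a scalar.
\end{lem}

\begin{proof}
We work over $\mathbb C$, and we let $\alpha$ be such an endomorphism. For $\sigma=(x,y)$, let $S_1,\dots,S_4$ be the half-planes of points $(x',y')$ with
\[
x'>2\lfloor x/2\rfloor,\qquad x'<2\lceil x/2\rceil,\qquad y'>2\lfloor y/2\rfloor,\qquad y'<2\lceil y/2\rceil.
\]
Consider the complex of signed inclusions
\[
\mathcal K_\sigma:\qquad\bigoplus_{i\in\{1,2\},\,j\in\{3,4\}}V(S_i\cap S_j)\longrightarrow\bigoplus_{i=1}^4V(S_i)\longrightarrow V.
\]
By Lemma \ref{flags}, $\alpha$ acts on $\mathcal K_\sigma$. By the same lemma, we may compute the cohomology of $\mathcal K_\sigma$ from the double complex in which each $V(S)$ is replaced by $C(S)$.

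In this double complex, a point $\tau=(x',y')\in X$ contributes a tensor product $(\mathbb C^a\to\mathbb C)\otimes(\mathbb C^b\to\mathbb C)$. Here $a$ is the number of sets among $S_1,S_2$ that contain $\tau$, and $b$ is the number among $S_3,S_4$. We have $a=1$ unless $x'=x$, and $b=1$ unless $y'=y$. So the contribution is exact unless $\tau=\sigma$. It follows that $\mathcal K_\sigma$ is exact for $\sigma\notin X$. For $\sigma\in X$ its cohomology is a line $\mathcal H_\sigma$, located in the middle term. In particular $V\ne0$.

If $\sigma\to\sigma'$, then $\mathcal K_\sigma\subset\mathcal K_{\sigma'}$. Suppose that both points lie in $X$. In the quotient of the two double complexes only $\tau=\sigma$ and $\tau=\sigma'$ contribute, and $\partial$ maps one contribution onto the other. So the quotient is exact, and $\mathcal H_\sigma\to\mathcal H_{\sigma'}$ is an isomorphism. Since $R$ is connected, $\alpha$ acts on all the lines $\mathcal H_\sigma$ by the same scalar $\kappa$.

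Now join the complexes $\mathcal K_\sigma$, for all $\sigma\in[0,2h]^2$, by the signed inclusions along the steps $\sigma\to\sigma'$. Taking the cohomology of each $\mathcal K_\sigma$ first, we see that $\alpha$ acts by $\kappa$ on the total cohomology.

We compute the total cohomology again in the other order. A term that involves $S_1$ is the same for $x=2k$ and $x=2k+1$, and it vanishes for $x=2h$. Such terms therefore form an exact complex in the $x$-direction. The terms that involve $S_2$, $S_3$ or $S_4$ are treated likewise. There remains the cochain complex of the box $[0,2h]^2$ with constant coefficients $V$, whose cohomology is $V$. Hence $\alpha=\kappa$.
\end{proof}

\section{An interpolation determinant}

Put $\theta_j=tq^j$ for even $j$, and $\theta_j=-q^j$ for odd $j$. For $1\le y\le L$, let $J_y$ be the set of $j\in\{0,\dots,L\}$ such that $j$ is even and $j\ge y$, or $j$ is odd and $j<y$. For a set $J$, write
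\[
\Delta(J)=\prod_{j<j'\text{ in }J}(\theta_j-\theta_{j'}).
\]
For $0\le k<L$ and $0\le j\le L$, define
\[
V_k=\begin{cases}V(x<2k+2),&k\le h-1,\\ V(x>2k-2h+2),&k\ge h-1,\end{cases}
\qquad
W_j=\begin{cases}V(y>j),&j\text{ even},\\ V(y<j+1),&j\text{ odd}.\end{cases}
\]
Then $V_{h-1}=V$ and $\dim V/W_j=\rho_j$. Over the field $\mathbb F=\mathbb Q(t,q)$, consider the map
\[
\Phi:\ \bigoplus_{k}V_k\,z^k\longrightarrow\bigoplus_j V/W_j,\qquad f(z)\longmapsto\bigl(f(\theta_j)\bmod W_j\bigr)_j.
\]
We compute its matrix in rational bases of the spaces $V_k$ and $V/W_j$. The next theorem does not assume rigidity.

\begin{thm}\label{det}
The map $\Phi$ is bijective, and
\[
Z_R\doteq\frac{\det\Phi}{\prod_y\Delta(J_y)^{e_y}}.
\]
\end{thm}

\begin{proof}
We first define a matrix $K$, with rows indexed by the white squares of $R$ and columns by the black squares. Suppose that a white square $\omega$ and a black square $\sigma$ form a domino in rows $j$ and $j+1$. The entry $K(\omega,\sigma)$ is $\pm1$ if $\omega$ has the larger $x$-coordinate, and $\pm\theta_j$ otherwise. The sign is $+$ for a horizontal domino and $-$ for a vertical one. All other entries are zero.

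A raising move centered in row $y$ multiplies the corresponding term of $\det K$ by $-\theta_y/\theta_{y-1}$. This equals $qt$ for even $y$ and $q/t$ for odd $y$. Hence $\det K\doteq Z_R\ne0$.

To compare $K$ with $\Phi$ we use the determinant of an exact complex with chosen bases \cite[Appendix A]{GKZ}. We need three of its properties. For a complex in degrees $1$ and $2$, it is the determinant of the map. A change of basis in one term multiplies it by the determinant of the change or by its inverse, according to the parity of the degree. Cancelling an identity block by Gaussian elimination preserves the cohomology, and preserves the determinant up to sign.

Let $P_x$ be the span of the monomials $z^k$ with $\lfloor x/2\rfloor\le k\le\lceil x/2\rceil+h-2$. Put
\[
\mathcal A=\bigoplus_{\sigma=(x,y)\in X}\sigma\otimes P_x,\qquad
\mathcal B=\bigoplus_{\sigma=(x,y)\in X}\sigma\otimes\mathbb F^{J_y}.
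\]
For even $x$ we have $P_x\subset P_{x\pm1}$. For even $y$ we have $J_{y+1}=J_y\setminus\{y\}$ and $J_{y-1}=J_y\setminus\{y-1\}$. So $\partial$, combined with inclusion and restriction, makes $\mathcal A$ and $\mathcal B$ into complexes. Evaluation at the points $\theta_j$ is a chain map $\mathcal A\to\mathcal B$. Let $\mathcal C$ be its cone, with the $\sigma$-part of $\mathcal A$ in degree $|\sigma|$ and that of $\mathcal B$ in degree $|\sigma|+1$. We reduce $\mathcal C$ in two ways.

\emph{First reduction.} We have $z^k\in P_x$ exactly when $2k-2h+2<x<2k+2$. On $X$ this condition describes the half-plane that defines $V_k$. Similarly, $j\in J_y$ describes the complement of the half-plane that defines $W_j$. By Lemma \ref{flags}, rational changes of basis split $\mathcal A$ and $\mathcal B$ into identity blocks together with $\bigoplus V_kz^k$ and $\bigoplus V/W_j$. Cancelling the blocks leaves $\Phi$, in degrees $1$ and $2$.

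\emph{Second reduction.} The space $P_x$ has dimension $h-1$ for even $x$ and $h$ for odd $x$. The set $J_y$ has $h$ elements for even $y$ and $h-1$ for odd $y$. In $\sigma\otimes\mathbb F^{J_y}$, take as a new basis the value vectors of $|J_y|$ consecutive monomials, starting from $z^{\lfloor x/2\rfloor}$. This change of basis has determinant $\doteq\Delta(J_y)$.

Let $\Pi_y=\prod_{j\in J_y}(z-\theta_j)$. At a white square, replace the top monomial of $P_x$ by $z^{\lfloor x/2\rfloor}\Pi_y$, a unitriangular change. Evaluation at each $\sigma$ is now an identity block, and we cancel all these blocks. Nothing remains at a joint. At a white square there remains $z^{\lfloor x/2\rfloor}\Pi_y$, in degree $2$. At a black square $(2s,y)$ there remains the value vector of $z^{s+h-1}$, in degree $1$.

To find the remaining map, we restrict this vector to each adjacent joint, interpolate it there, and apply $\partial$. At the vertices $(2s+1,y)$, $(2s-1,y)$ and $(2s,y\pm1)$, the interpolating polynomials are
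\[
z^{s+h-1},\qquad z^{s+h-1}-z^{s-1}\Pi_y,\qquad z^{s+h-1}-z^s\Pi_{y\pm1},
\]
respectively. Each adjacent white square receives the difference of two of them. At $(2s+1,y\pm1)$ this difference is $z^s\Pi_{y\pm1}$. At $(2s-1,y\pm1)$ it is
\[
z^s\Pi_{y\pm1}-z^{s-1}\Pi_y=\theta_j\,z^{s-1}\Pi_{y\pm1},\qquad j=\min(y,y\pm1).
\]
With the signs of $\partial$, the remaining map is therefore $\pm K$.

Since $\det K\ne0$, the complex $\mathcal C$ is exact and $\Phi$ is bijective. The changes of basis took place in degree $2$ at the joints and in degrees $1$ and $3$ at the squares. Hence $\det\Phi\doteq\det K\cdot\prod_y\Delta(J_y)^{e_y}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $t$ and $q$ are nonzero complex numbers. We call the pair $(t,q)$ \emph{regular} if $t\notin-q^{2\Z+1}$ and $Q^k\ne1$ for $0<k<L$. We will show that, for rigid $R$, the function $Z_R$ has no zero at a regular pair.

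Let $\Pol_n$ denote the space of polynomials in $z$ of degree less than $n$. For a regular pair, $\Pol_L$ has four complete flags $F^1,\dots,F^4$. Their members of codimension $k$ are as follows:
\begin{itemize}
\item $F^1_k$ consists of the multiples of $z^k$;
\item $F^2_k=\Pol_{L-k}$;
\item $F^3_k$ consists of the polynomials vanishing at $\theta_{L-1}Q^{-l}$ for $0\le l<k$;
\item $F^4_k$ consists of the polynomials vanishing at $\theta_1Q^{l}$ for $0\le l<k$.
\end{itemize}

\begin{lem}\label{schubert}
Let $(t,q)$ be regular, let $U$ be a subspace of $\Pol_L$, and let $G^1,\dots,G^4$ be any complete flags in $\Pol_L$. Then there is a subspace $U'$ with $\dim U'=\dim U$ and $\dim(U'\cap G^i_k)\ge\dim(U\cap F^i_k)$ for all $i$ and $k$.
\end{lem}

\begin{proof}
Let $r=\dim U>0$. For a complete flag $F$, let $k_1>\dots>k_r$ be the values of $k$ with $U\cap F_k\ne U\cap F_{k+1}$. They define a partition $\lambda$ with parts $k_a-r+a$. Let $\lambda^i$ be the partition obtained from $F^i$. The conditions imposed on $U'$ by $G^i$ define a Schubert variety $\Omega_i(G^i)$ of codimension $|\lambda^i|$ in the Grassmannian. Put $e=r(L-r)-\sum_i|\lambda^i|$.

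For a basis $f_1,\dots,f_r$ of $U$, consider the Casoratian
\[
\Cas_U(z)=z^{-\binom r2}\det\bigl(f_a(Q^cz)\bigr)_{1\le a\le r,\ 0\le c<r}.
\]
For monomials $f_a=z^{n_a}$ with distinct exponents, the determinant is $z^{\sum n_a}$ times the Vandermonde determinant of the $Q^{n_a}$, which is nonzero. Using bases adapted to $F^1$ and to $F^2$, we find that $\Cas_U$ is a nonzero polynomial, with order $|\lambda^1|$ at $0$ and degree $r(L-r)-|\lambda^2|$.

Next take a basis adapted to $F^4$, and let $(a,b)$ be a box of $\lambda^4$. Then $f_1,\dots,f_a$ vanish at $\theta_1Q^l$ for $0\le l<b+r-a$. At $z=\theta_1Q^{b-a}$, the first $a$ rows of the matrix are therefore zero in all columns $c\ge a-b$. So the matrix has corank at least $\min(a,b)$, and its determinant vanishes there to at least this order. For the last box on a diagonal of $\lambda^4$, the number $\min(a,b)$ is the length of that diagonal. Hence $\Cas_U$ is divisible by
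\[
\prod_{(a,b)\in\lambda^4}(z-\theta_1Q^{b-a}).
\]
Reversing the order of the columns, we see in the same way that $\Cas_U$ is divisible by $\prod_{(a,b)\in\lambda^3}(z-\theta_{L-1}Q^{a-b-r+1})$. By regularity these two products have no common root.

These statements hold for every $r$-dimensional subspace, with its own four partitions. The map $U\mapsto\Cas_U$ is given by linear forms in the Pl\"ucker coordinates that have no common zero. So it is a finite morphism from the Grassmannian to a projective space. It sends $\bigcap_i\Omega_i(F^i)$, which contains $U$, into a linear subspace of dimension $e$. Hence
\[
0\le\dim\bigcap_i\Omega_i(F^i)\le e.
\]

Finally, let $\mathrm{Fl}$ be the flag variety of $\Pol_L$. Consider the variety of tuples $(U',G^1,\dots,G^4)$ with $U'\in\bigcap_i\Omega_i(G^i)$. It is a bundle over the Grassmannian whose fiber is a product of four Schubert varieties in $\mathrm{Fl}$. So it is irreducible and projective, of dimension $e+4\dim\mathrm{Fl}$. Its projection to $\mathrm{Fl}^4$ has a nonempty fiber of dimension at most $e$. The projection is therefore surjective.
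\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A \emph{flagged space} is a finite-dimensional complex vector space $A$ with four filtrations $A=A^i_0\supset A^i_1\supset\cdots$, each ending in zero. For flagged spaces $A$ and $B$, let $\Hom_i(A,B)$ be the space of linear maps that preserve the $i$-th filtration. Consider the natural map
\[
\phi_{A,B}:\ \Hom(A,B)\longrightarrow\bigoplus_{i=1}^4\Hom(A,B)/\Hom_i(A,B).
\]
Its kernel is the space of \emph{morphisms} from $A$ to $B$. Counting dimensions gives
\begin{equation}\label{euler}
\begin{aligned}
\chi(A,B)&:=\dim\ker\phi_{A,B}-\dim\operatorname{coker}\phi_{A,B}\\
&=\sum_{i,k}\dim(A^i_k/A^i_{k+1})\dim B^i_k-3\dim A\dim B.
\end{aligned}
\end{equation}

Let $M$ be the dual of $V\otimes\mathbb C$, filtered by the annihilators
\[
M^1_k=V_{k-1}^\perp,\quad M^2_k=V_{L-k}^\perp,\quad M^3_k=W_{2h-2k}^\perp,\quad M^4_k=W_{2k-1}^\perp\qquad(1\le k\le h).
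\]
All four vanish for $k=h$. A flag with jumps $\mu$ contributes $(d^2+\sum\mu^2)/2$ to the sum in \eqref{euler} for $A=B=M$. Hence $\chi(M,M)=1-\delta(R)$. By Lemma \ref{scalar}, the kernel of $\phi_{M,M}$ has dimension $1$. Therefore
\begin{equation}\label{ext}
\delta(R)=\dim\operatorname{coker}\phi_{M,M}\ge0.
\end{equation}

Now assume that $\delta(R)=0$, so that $\phi_{M,M}$ is surjective. For a regular pair, let $\mathcal N(t,q)$ be the space $\Pol_L$ with the flags $F^1,\dots,F^4$. Regard a polynomial with coefficients in $V\otimes\mathbb C$ as a linear map $M\to\Pol_L$. By the choice of the filtrations, $\ker\Phi$ is then exactly the space of morphisms $M\to\mathcal N(t,q)$. The numbers $\theta_0,\dots,\theta_L$ are distinct. So by Theorem \ref{det}, $Z_R(t,q)=0$ if and only if there is a nonzero morphism $M\to\mathcal N(t,q)$.

Suppose that there is one. Let $U$ be its image, with the filtrations induced from $\mathcal N(t,q)$. The surjective morphism $M\to U$ makes $\phi_{M,U}$ a quotient of $\phi_{M,M}$. So $\phi_{M,U}$ is surjective, and $\chi(M,U)=\dim\ker\phi_{M,U}>0$.

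Apply Lemma \ref{schubert}, with the flags of $\mathcal N(1,2)$ as $G^1,\dots,G^4$. By \eqref{euler}, the resulting subspace $U'\subset\mathcal N(1,2)$ satisfies $\chi(M,U')\ge\chi(M,U)>0$. So there is a nonzero morphism $M\to\mathcal N(1,2)$, and $Z_R(1,2)=0$. This is impossible, because $Z_R$ has positive coefficients.

Thus the zeros of the Laurent polynomial $t^{-v(T_0)}Z_R$ in $(\mathbb C^*)^2$ lie on countably many irreducible curves. These are the curves $t=-q^k$ with $k$ odd, and the curves $q=\zeta$, where $\zeta^2$ is a root of unity of order less than $L$. The zero set of each irreducible factor must be one of these curves. Since $Z_R(t,0)=t^{v(T_0)}$, we obtain
\[
Z_R=t^{v(T_0)}\prod_{k\ge0}(1+tq^{2k+1})^{a_k}(1+t^{-1}q^{2k+1})^{b_k}\cdot P(q),
\]
where $P$ is a rational polynomial with $P(0)=1$ whose roots are among the numbers $\zeta$.

Each elementary move changes both $r$ and $v$ by $\pm1$. So $t^{-v(T_0)}Z_R$ is invariant under $(t,q)\mapsto(-t,-q)$, and $P$ is even. Hence $P$ is a product of cyclotomic polynomials in $Q$, of orders at most $L-1\le w+1$. This gives the stated formula. The claim about primes follows on setting $t=q=1$.
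\end{proof}

\section{Proof of Theorem \ref{explicit} and Corollary \ref{comb}}

We first separate the factor $B_R$. Let $J^*=\{j\in\{0,\dots,L\}:\rho_j=d\}$. Let $S_1$ and $S_2$ be the sets of even and of odd $j$, respectively, with $0<\rho_j<d$.

Choose a rational basis $v_1,\dots,v_d$ of $V$ adapted to both flags $V(x<a)$ and $V(x>a)$. The domain of $\Phi$ is then spanned by the vectors $v_iz^k$ with $l_i\le k\le u_i$, for certain integers $l_i$ and $u_i$. Let $G$ be the span of the $v_iz^k$ with $l_i\le k\le u_i-|J^*|$, and let
\[
\Psi:\ G\longrightarrow\bigoplus_{j\in S_1\cup S_2}V/W_j
\]
be evaluation at the points $\theta_j$.

\begin{lem}\label{reduce}
Suppose that every $\rho_j$ equals $0$, $1$ or $d$. Then $u_i-l_i+1\ge|J^*|$ for all $i$, the map $\Psi$ is bijective, and
\[
Z_R\doteq B_R\,\frac{\det\Psi}{\Delta(S_1)\Delta(S_2)}.
\]
\end{lem}

\begin{proof}
Since $\Phi$ is surjective, so is evaluation at the points $\theta_j$ with $j\in J^*$. This gives the inequality. Let $\Pi=\prod_{j\in J^*}(z-\theta_j)$. For each $i$, keep the lowest $|J^*|$ vectors $v_iz^k$, and replace the others by the vectors $v_iz^k\Pi$ with $l_i\le k\le u_i-|J^*|$. This change of basis is unitriangular, and it makes $\Phi$ block triangular. We get
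\[
\det\Phi\doteq\Delta(J^*)^d\prod_{j\in S_1\cup S_2}\Pi(\theta_j)\cdot\det\Psi.
\]
In the factor in front of $\det\Psi$, the exponent of $\theta_j-\theta_{j'}$ is $\min(\rho_j,\rho_{j'})$ if $j$ or $j'$ lies in $J^*$, and $0$ otherwise. For $j$ even and $j'$ odd, this exponent equals $\max(0,\rho_j+\rho_{j'}-d)$.

In $\prod_y\Delta(J_y)^{e_y}$, the exponent of $\theta_j-\theta_{j'}$ is the sum of $e_y$ over all $y$ with $j,j'\in J_y$. If $j$ and $j'$ have the same parity, this sum is $\min(\rho_j,\rho_{j'})$. If $j$ is even and $j'$ is odd, it is $\rho_j+\rho_{j'}-d$ for $j'<j$, and $0$ for $j'>j$; in this case $\theta_j-\theta_{j'}\doteq1+tq^{j-j'}$. Subtracting the exponents and applying Theorem \ref{det} gives the formula.
\end{proof}

In case (c) the region is rigid, so $\phi_{M,M}$ is surjective by \eqref{ext}. This map is the differential of the action of $\mathrm{GL}(V)$ on quadruples of flags. Hence the four flags have an open orbit, and they are \emph{in general position}. Each flag of type $(2,1)$ is a plane or a line in $V$. With the notation of (c), the $i$-th one is a plane exactly when $g_i>0$.

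\begin{proof}[Proof of Theorem \ref{explicit}\textup{(a)}]
If $d=1$, then $S_1$ and $S_2$ are empty, and Lemma \ref{reduce} gives $Z_R\doteq B_R$. Assume that $d\ge2$.

Fix the parities of $x$ and $y$, and cut $\Z^2$ into blocks $\{x,x+1\}\times\{y,y+1\}$. Each block consists of two adjacent squares and the two ends of their common side. Assign to the block its number of joints minus its number of squares of $R$. As in the proof of Lemma \ref{flags}, a square of $R$ in the block is accompanied by a joint. So the entry is $0$, $1$ or $2$, and it is $2$ only at a narrow gap.

We thus obtain a $0$--$1$ matrix with $d$ ones, whose row sums are the $\mu_y$ and whose column sums are the $\mu'_x$ of the chosen parities. Call two ones \emph{independent} if they share neither a row nor a column. If there are $\nu$ independent pairs, then the squares of all row and column sums add up to $d^2+d-2\nu$. Using the parities (even, even) and (odd, odd), we see that rigidity means $\nu_1+\nu_2=d-1$.

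Suppose first that one of the four partitions is $(d)$. Since all matrix entries are $0$ or $1$, both partitions in the perpendicular direction are $(1^d)$. Rigidity then forces the fourth partition to be $(d-1,1)$. Exchanging $x$ and $y$ if necessary, we may assume that $(d)$ comes from the rows. A translation by $(1,1)$ and the reflection $y\mapsto-y$ allow us to make $y_0$ odd and $y_1<y_2$. This is case (b).

Suppose next that no partition is $(d)$, so that in neither matrix do all the ones lie on a line. We claim that the graph of independent pairs has at most two components. Indeed, three ones from different components would lie on a common line, and a one off that line would be independent of two of them. Hence $\nu_1,\nu_2\ge d-2$, and so $d\le3$. Rigidity now leaves only $d=3$ with four partitions $(2,1)$.

Two planes and two lines in a three-dimensional space have a cross-ratio, so they have no open orbit. Hence the number of positive $g_i$ is not two. Translation by $(1,1)$ changes the signs of all the $g_i$, up to their order, and the other symmetries permute them transitively. So we can arrange that $g_1,g_2,g_3>0$.
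\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}\textup{(b)}]
Here $S_1$ is empty, and $S_2$ consists of the odd $j$ between $y_1$ and $y_2$. For all these $j$, the space $W_j$ is the kernel of the same linear form $\xi$. So $\Psi$ has entries $\xi(v_i)\theta_j^k$.

Since $\Psi$ is injective, the intervals $[l_i,u_i-|J^*|]$ are disjoint. Their union has indicator function
\[
\#\{i:l_i\le k\}-\#\{i:u_i<k+|J^*|\}.
\]
The first term is $\dim V(x<2k+2)$. We have $|J^*|=h+(y_1-y_0-1)/2$, so the second term is $d-\dim V(x>2k+y_1-y_0+1)$. These are the two sums in the definition of $E$. Hence the union is $E$, and $|E|=|S_2|$.

The points $\theta_j$ with $j\in S_2$ form a geometric progression of ratio $Q$. Therefore $\det\Psi$ is a Vandermonde determinant, $\det\Psi\doteq\prod_{k<k'\text{ in }E}(Q^k-Q^{k'})$, and $\Delta(S_2)\doteq\Hf(|E|)$. Lemma \ref{reduce} completes the proof.
\end{proof}

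\begin{proof}[Proof of Theorem \ref{explicit}\textup{(c)}]
For $i=1,2$, put $\varphi_i=\prod_{j\in S_i}(z-\theta_j)$, which has degree $g_i$. Put also $\varphi_3=z^{g_3}$. Dividing $\det\Psi$ by $\Delta(S_1)\Delta(S_2)$ amounts to replacing evaluation on $S_i$ by reduction modulo $\varphi_i$. Let $\Theta$ be the resulting determinant, so that $Z_R\doteq B_R\Theta$.

By general position, we can choose coordinates on $V$ in which the first three flags are the coordinate planes. The fourth is then the plane with coordinate sum zero if $g_4>0$, and the line spanned by $(1,1,1)$ if $g_4<0$. After a shift of all exponents, there is an integer $N$ such that the three intervals of exponents in $G$ are
\[
[0,N),\ [g_3,N),\ [0,N-g_4)\quad\text{if }g_4>0,\qquad\quad
[0,N),\ [0,N),\ [g_3,N-g_4)\quad\text{if }g_4<0.
\]
Their lengths are nonnegative by Lemma \ref{reduce}, and they add up to $g_1+g_2$. So $N$ has the value given in the theorem. We write elements of $G$ as triples of polynomials $(f_1,f_2,f_3)$.

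We use the operator $Df(z)=\bigl(f(qz)-f(z/q)\bigr)/z$. The roots of $\varphi_1$ and of $\varphi_2$ form progressions of ratio $Q$. If $f$ vanishes on such a progression, then $Df$ vanishes on the progression with the same geometric mean and one term fewer. Also, $D$ multiplies the leading coefficient of a polynomial of degree $k$ by $q^k-q^{-k}\doteq1-Q^k$. So for $s\le a\le b$, the determinant of $D^s$ between monic bases of degrees $a,\dots,b-1$ and $a-s,\dots,b-s-1$ is
\[
\Gamma_s(a,b)\doteq\frac{\Hf(b)\Hf(a-s)}{\Hf(a)\Hf(b-s)}.
\]
If we shrink the two progressions in this way to lengths $p_1$ and $p_2$, in either order, the resultant of the two polynomials becomes
\[
\mathrm{Res}\doteq\prod_{a=1}^{p_1}\prod_{b=1}^{p_2}\bigl(1+tq^{c+2a+2b-p_1-p_2-2}\bigr).
\]
It remains to show that $\Theta\doteq\mathrm{Res}\cdot\Lambda$, where $\Lambda=\Hf(N)^2\prod_{i=1}^4\Hf(p_i)/\Hf(|g_i|)$.

\emph{Case $g_4>0$.} Here $G$ consists of the triples in $\Pol_N^3$ with $\varphi_3\mid f_3$ and $f_1+f_2+f_3\in\Pol_{N-g_4}$. Since $\Psi$ is surjective, $g_1,g_2\le N$. So $p_i=N-g_i$ for all $i$, and $\sum_ip_i=N$. Up to sign, $\Theta$ is the determinant of the sum map
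\[
\bigoplus_{i=1}^3\varphi_i\Pol_{p_i}\longrightarrow\Pol_N/\Pol_{p_4}.
\]
Applying $D^{p_4}$ to both sides gives the map of the same form with parameters $(p_1,p_2,p_3,0)$ and shrunken progressions. The ratio of the old determinant to the new one is
\[
\frac{\prod_{i=1}^3\Gamma_{p_4}(g_i,N)}{\Gamma_{p_4}(p_4,N)}\doteq\frac{\Hf(N)^2\Hf(p_4)}{\Hf(g_4)^2}\prod_{i=1}^3\frac{\Hf(g_i-p_4)}{\Hf(g_i)}.
\]
This is also the ratio of the old value of $\Lambda$ to the new one. Reversing the coefficients of all polynomials exchanges the roles of $p_3$ and $p_4$, so we can make $p_3=0$ in the same way. For the parameters $(p_1,p_2,0,0)$ we have $\Lambda=1$, and the determinant is the Sylvester determinant $\mathrm{Res}$.

\emph{Case $g_4<0$.} Here $G$ consists of the triples in $\Pol_{N-g_4}^3$ with $\varphi_3\mid f_3$ and $f_1\equiv f_2\equiv f_3$ modulo $\Pol_N$. Since $\Psi$ is injective, $g_1,g_2,g_3\ge N$. So $p_i=g_i-N$ for $i\le3$, while $p_4=N-g_4$ and $|g_4|=p_1+p_2+p_3$. Eliminating $f_1-f_3$ and $f_2-f_3$, we see that $\pm\Theta$ is the determinant of
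\[
\varphi_3\Pol_{p_1+p_2}\longrightarrow\bigoplus_{i=1}^2\mathbb F[z]\big/\bigl(\varphi_i\mathbb F[z]+\Pol_N\bigr).
\]
Applying $D^N$ turns this into the reduction of $z^{p_3}\Pol_{p_1+p_2}$ modulo the two shrunken polynomials, whose degrees are $p_1$ and $p_2$. That map has determinant $\doteq\mathrm{Res}$. Hence
\[
\Theta\doteq\mathrm{Res}\cdot\frac{\Gamma_N(g_3,p_4)}{\Gamma_N(N,g_1)\,\Gamma_N(N,g_2)}\doteq\mathrm{Res}\cdot\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{comb}]
We first check that $R$ has a tiling. An Aztec rectangle $\mathcal{AR}_{m,n}$ with any $n-m$ squares deleted from a side of length $n$ can be tiled (see \cite{Holes}). The $i$-th tooth can be joined to the base by
\[
\min(n_i,\ n_0,\ n_i+k_i,\ n_0-k_i+1)\ge n_i-m
\]
disjoint dominoes, and different teeth touch different squares of the base. Placing $n_i-m$ such dominoes for each $i$ leaves rectangles that can all be tiled.

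The comb satisfies the hypothesis of Theorem \ref{explicit}(b), with $d=s+1$, $y_0=2m+1$, $y_1=0$ and $y_2=2m+2m_0+2$. The even $x$ with $\mu'_x=1$ are $0$ and the numbers $2k_i+2n_i$. The odd ones are $2n_0+1$ and the numbers $2k_i-1$. This gives the set $E$ of the corollary, which has $m+m_0+1$ elements.

In $B_R$, the pairs with $0<j'<j\le2m$ have exponent $s$. The pairs with $2m+2\le j<j'<y_2$ have exponent $1$, and all other pairs have exponent $0$. Thus $B_R=A_m(t)^sA_{m_0}(t^{-1})$. Both sides of the claimed formula equal $t^{v(T_0)}$ at $q=0$, so the relation $\doteq$ is an equality.
\end{proof}

\end{document}
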